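# Sub-Logarithmic Local Updates without Balanced Quadtrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löffler, Simons and Strash gave a point location structure for disjoint fat regions in which a region can be replaced by a similar one in sub-logarithmic time. We give a simpler proof of their planar theorem. A single hierarchy of nested cells replaces their balanced quadtree, edge-oracle tree and marked-ancestor structures, and fatness enters through one area estimate. We show that:

- A set of $n$ disjoint convex $\beta$-thick regions can be kept in $O(\beta n)$ space, with queries, insertions and deletions in $O(\beta\log n)$ time and $\rho$-similar updates in $O(\beta\log\log n+\log\rho)$ time. All bounds are worst-case, on a real-valued pointer machine without the floor function.
- If up to $k$ regions may overlap, the same proof works with $k\beta$ in place of $\beta$.

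## 1 Introduction

Dynamic planar point location asks for the region that contains a query point while the regions change. Logarithmic time per operation is now known for connected subdivisions [16]. Löffler, Simons and Strash [15] observed that an update should be cheaper when it only moves a fat region by about its own size. Their planar theorem [15, Theorem 4.7] gives $O(\beta\log\log n+\log(\beta\rho))$ time for such an update.

Their proof has four parts. A dynamic balanced compressed quadtree finds the new position of a region. An edge-oracle tree with constant-time updates searches the quadtree. Tags and a wedge argument reduce a query to $\Theta(\beta)$ marked-ancestor problems. These are solved by combining the decomposition of [1] with link-cut trees and union-split-find. The main text of [15] aligns cells with the floor function, and its floor-free variant is analysed only in the amortized sense.

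Later work has concentrated on the quadtree. Van der Hoog, Khramtcova and Löffler [11] studied how to keep it balanced. Recently, de Berg, Conradi, van der Hoog and Rotenberg [5] surveyed dynamic compressed quadtrees, including those of [11, 15]. They found that none establishes sublinear worst-case insertions for arbitrary real input, and gave a replacement with $O(\log n)$ update time.

We prove the planar theorem as stated, worst-case and without floor, using none of the four parts. The only black boxes are balanced search trees and Frederickson's topology trees, the latter on trees of polylogarithmic size.

### 1.1 Problem description

Let $|R|$ be the Euclidean diameter of a region $R$; we assume it is positive. The region is *$\beta$-thick* if it contains a disk of some radius $r$ and lies in the concentric disk of radius $\beta r$. Regions $R,R'$ are *$\rho$-similar* if $|R\cup R'|\le\rho\min(|R|,|R'|)$.

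**Problem 1.1.** Maintain a set of $n$ disjoint convex $\beta$-thick regions of constant complexity under:

- *queries*, which report the region containing a given point, if any;
- *local updates*, which replace a region, given by a pointer, with a $\rho$-similar one;
- *global updates*, which insert or delete a region.

All other distances and diameters below use the maximum norm, and logarithms are binary. Appendix A describes the machine.

### 1.2 Solution outline

We cut each region into $O(1)$ pieces and attach them to a tree of rectangles. Over this tree we keep a hierarchy of cells of height $O(\log n)$. A piece is found at the lowest cell that encloses it. Each cell receives only $O(\beta)$ pieces, so a query just tests the pieces along one search path.

An update cannot afford to walk along that path. But "this cell encloses the piece" is monotone along the path, so binary search finds the right cell in $O(\log\log n)$ time.

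It remains to find where the new region belongs. We partition the tree into buckets of polylogarithmic size and surround the top rectangle of each bucket with a few extra rectangles, its halo. One halo lookup takes us across any boundary. Buckets are created rarely, so the upper hierarchy can be maintained slowly in the background.

Several ingredients are borrowed. Locating a point by testing cells of a tree, and bounding the number of large regions that meet a cell, are as in [15]. Our rectangles adapt the sticky boxes of Arya et al. [3]; see also [6] and the guard invariant of [5]. Storing an object at its lowest enclosing cell is the interval-tree rule, and binary search over levels goes back to van Emde Boas [9]. Splitting the largest bucket is due to [8, 14], and Dietz and Raman [7] used such a schedule for fractional cascading, whose bridges our halos resemble. The upper levels adapt weight-balanced B-trees [2], and we use global rebuilding [17].

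## 2 Tools

### 2.1 Preliminaries

**Packing.** The following standard estimate says that the regions have low density [4]. It is our only use of convexity, thickness and disjointness.

**Lemma 2.1.** *A square of side $O(d)$ meets $O(\beta)$ regions with $|R|\ge d$.*

*Proof.* Shrink each such region to Euclidean diameter $d$, about a point it shares with the square. By convexity the copies are disjoint, and they lie in a square of side $O(d)$. Each copy contains a disk of radius at least $d/(2\beta)$ and a point at distance at least $d/2$ from the disk's center. It therefore contains a triangle of area at least $d^2/(4\beta)$. ∎

**Clusters.** In a rooted binary tree, a *cluster* is a connected set of nodes. Its *top* is its highest node. Its *holes* are the children of its nodes that lie outside it. A node counts as its own ancestor. A *hierarchy* partitions a cluster recursively into $O(1)$ child clusters, down to single nodes, so that every cluster has $O(1)$ holes.

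Suppose a property can be tested in constant time and holds exactly on a path descending from the top. A *path search* finds the lowest node with the property: descend the hierarchy, always entering the child with the lowest top that has the property. This takes constant time per level if ancestry can be tested in constant time.

Cutting one edge of a cluster with at most two holes may give the upper part a third hole. A second cut repairs this.

**Lemma 2.2.** *Let a cluster with three holes be partitioned into subclusters with at most two holes each. The subclusters whose top is an ancestor of at least two of the three holes form a path. Cutting above the lowest of them leaves two clusters with exactly two holes each.*

*Proof.* Any two such subclusters lie above a common hole, so they form a path from the top. The lowest has at most two holes of its own, each leading to at most one of the three. So it lies above exactly two, and it is not the top subcluster. The upper part keeps the third hole and gains one. ∎

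**Topology trees.** We use the following classical result.

**Theorem 2.3** (Frederickson [10]). *A forest of maximum degree three can be maintained under edge insertions and deletions so that each $m$-node tree has a hierarchy with $O(m)$ clusters and height $O(\log m)$. Each cluster has at most two children, and at most three edges of its tree leave it. An update takes $O(\log m)$ worst-case time on a pointer machine and changes $O(\log m)$ clusters, ancestors included.*

**Splitting the largest set.** We need a version of the lemma of [8, 14].

**Lemma 2.4.** *Start with one set of size one. In each phase, at most $p$ elements in total are added to the sets and any number are removed. Then a largest set, if its size $m$ is at least two, is split into at most three sets of size at most $8m/9$. During the first $k$ phases, every set has size $O(p\log(k+1))$.*

*Proof.* Let $\Phi=\sum 2^{|S|/p}$ over all sets $S$, and let $y$ be the largest term just before a split. A set that received $a$ elements in this phase has raised its term by at most $y(1-2^{-a/p})\le 0.7\,ya/p$. So the whole phase raises $\Phi$ by at most $0.7y-y+3y^{8/9}$, which is bounded by a constant. If there is no split, then $y\le2$ and the increase is again bounded. Hence $\Phi=O(k)$ after $k$ phases, and within a phase a set grows by at most $p$. ∎

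### 2.2 New Tools

**Boxes.** A *box* $B$ is a product of two intervals of the form $[a,b)$, together with a *scale* $\sigma(B)$ such that both side lengths lie in $[\sigma(B),2\sigma(B)]$. The plane is a box of infinite scale. Write $H\prec B$ if

- $H\subset B$ and $\sigma(H)\le\sigma(B)/4$, and
- each of the four gaps between corresponding sides of $H$ and $B$ is zero or at least $\sigma(H)$.

This relation is transitive. We write $\preceq$ to allow equality.

**Lemma 2.5.** *The following can be computed in constant time.*

*(a) Given $t\le\sigma(B)/4$ and a nonempty $J\subset B$ of diameter at most $t/4$: a box $K\prec B$ of scale $t$ that contains $J$, such that every $H\prec B$ inside $J$ has $H\prec K$.*

*(b) Given a bounded box $K$, and possibly a box $H\prec K$: a partition of $K$ by axis-parallel lines into $O(1)$ boxes $Q\prec K$, called tiles. They have a common scale of at least $\sigma(K)/32$, and one of them satisfies $H\preceq Q$.*

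*Proof.* (a) In each coordinate, let $B$ project to $[a,b)$ and a point of $J$ to $z$. Take $[a,a+2t)$ if $z-a\le3t/2$, take $[b-2t,b)$ if $b-z\le3t/2$, and take $[z-t/2,z+t/2)$ otherwise. Each end either coincides with the corresponding end of $[a,b)$, or is at least $t$ from it and at least $t/4$ from $J$. Since $\sigma(H)\le t/4$, the claims follow.

(b) If $\sigma(H)\ge\sigma(K)/32$, let $Q=H$. Otherwise obtain $Q$ from (a) with $t=\sigma(K)/4$ and $J=H$, or with any point of $K$ if there is no $H$. Each nonzero gap between $Q$ and $K$ has length in $[\sigma(Q),64\sigma(Q)]$. Cut it into intervals with lengths in $[\sigma(Q),2\sigma(Q)]$, and take products. ∎

**The tile tree.** A *grid* is a binary tree of $O(1)$ rectangles that cuts a box $K$ into its tiles, one line at a time. Its inner nodes, including the root $K$, have scale $\sigma(K)$.

The *tile tree* $T$ has the plane as its root, which counts as a tile. Each tile $Q$ has at most one child, the root $K\preceq Q$ of a grid. Thus $T$ is binary, and a node $v$ has diameter at most $2\sigma(v)$. Ancestry is containment, with a tile above an identical child. Going down, the scale never increases and it drops by a factor of four within $O(1)$ edges. Hence

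$$\text{a downward path has } O(1+\log(b/a)) \text{ nodes with scale in } [a,b]. \tag{1}$$

Let $\mathrm{node}(x,t)$ be the lowest node that contains the point $x$ and has scale greater than $t$.

Nodes may carry *pins*, which protect them from removal. A grid is *idle* if it has no pin and at most one grid hangs from it. We always remove idle grids, attaching the child grid, if any, to the parent tile. This is valid by transitivity. With $k$ pins, $T$ therefore has $O(k+1)$ nodes.

**Lemma 2.6.** *(a) Given $\mathrm{node}(x,t)$, we can pin a tile that contains $x$ and has scale in $(t/32,t]$. This, and removing a pin, take $O(1)$ time and add or remove $O(1)$ grids.*

*(b) A closed rectangle $S$ of diameter $O(t)$ can be covered by $O(1)$ such tiles, using $O(1)$ calls to (a) with $x\in S$.*

*Proof.* (a) Let $v=\mathrm{node}(x,t)$. If $v$ is not a tile, its child containing $x$ has scale at most $t$. That child is a tile of scale at least $\sigma(v)/32>t/32$, and we pin it.

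If $v$ is a tile, let $H$ be its child, if any. Then $H\prec v$, since $v$ is lowest. Put $J=\{x\}\cup H$ and $s=\max(2t,4\operatorname{diam}J)$. If $s\le\sigma(v)/4$, let $K$ be the box of scale $s$ from Lemma 2.5(a); otherwise let $K=v$. In both cases $t<\sigma(K)<4s$ and $H\prec K$. Tile $K$ by Lemma 2.5(b) and insert this grid between $v$ and $H$. Now $\mathrm{node}(x,t)$ lies in the new grid, and we repeat.

The first new tiles have scale below $s$, and each repetition divides the scale by at least four. Since $s/16=\max(t/8,\operatorname{diam}J/4)$, within three repetitions we either finish or reach a tile $v$ that does not contain $H$. From then on $J=\{x\}$ and $s=2t$, so two more repetitions suffice. Finally, we remove those new grids that are idle.

Removing a pin can make its grid idle. Removing that grid can make the parent grid idle, but the parent then still has a child grid, so the removals stop there.

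(b) While some point $x\in S$ is uncovered, pin a tile containing $x$. These tiles are distinct, have area at least $(t/32)^2$, and lie within $2t$ of $S$. Nested tiles differ in scale by a factor of at least four, so no point lies in more than three of them. Hence there are $O(1)$. ∎

## 3 Two-Dimensional Case

We first describe a structure with a fixed size parameter $N$, and put $L=\lceil\log N\rceil$. At the end of Section 3.3 we rebuild periodically to keep $N=\Theta(n+1)$.

### 3.1 Definition of the data structure

**Pieces.** Let $x_R$ be a corner of the bounding rectangle of a region $R$, and let $t_R$ be its longer side. We cover this rectangle by $O(1)$ pinned tiles with scales in $(t_R/32,t_R]$. For each such tile $v$, the pair $(R,v)$ is a *piece*, *anchored* at $v$.

The *area* of a cluster is its top minus its holes. Equivalently, it is the set of points whose lowest containing node lies in the cluster, so larger clusters have larger areas. A piece $(R,v)$ *escapes* a cluster containing $v$ if $R\cap v$ is not contained in the cluster's area, that is, if $R\cap v$ meets a hole.

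**Lemma 3.1.** *Only $O(\beta)$ pieces are anchored at one node, and only $O(\beta)$ pieces escape a cluster with $O(1)$ holes.*

*Proof.* If $(R,v)$ is a piece, then $|R|\ge\sigma(v)$ and $R$ is within $32\sigma(v)$ of $v$. If $R\cap v$ meets a hole $g$, then $g$ is a descendant of $v$, so $|R|\ge\sigma(g)$. Apply Lemma 2.1 with $d=\sigma(v)$ and $d=\sigma(g)$, respectively. ∎

**Buckets.** We partition $T$ into *buckets*, which are clusters with at most two holes. The top of a bucket is a *site*. Sites are pinned and remain sites. A new grid joins the bucket of the tile it hangs from, so Lemma 2.6 never changes the top or the holes of a bucket. Adjacent buckets point to each other. For now we assume the following, which Lemma 3.7 will establish.

> (∗) There are $O(N)$ regions and $O(N/L)$ buckets. The number of buckets is at most $16^L$, and each has $O(L^3)$ nodes.

To find a largest bucket, we keep the buckets in a balanced search tree by size, with equal sizes sharing a list. This costs $O(\log L)$ time per change.

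**Halos.** The *halo* of a site $s$ consists of $O(1)$ pinned tiles, with scales in $(\sigma(s)/32,\sigma(s)]$, that cover all points within $4\sigma(s)$ of $s$. The site $s$ *flags* itself and those halo tiles that come within $\sigma(s)$ of it. A flagged node points to one site that flags it. The root flags itself and is its own halo.

**Inside a bucket.** Each bucket has a topology tree. Every cluster in it stores:

- its top, its holes and its number of nodes;
- the pieces that escape it;
- for each hole, the lowest flagged ancestor of that hole inside the cluster, if any.

**Lemma 3.2.** *In $O(\log L)$ time we can find the bucket of a node, find its lowest flagged ancestor, or do a path search in a bucket. In $O(\beta\log L)$ time we can make $O(1)$ changes to the nodes, edges, pieces or flags of a bucket.*

*Proof.* The bucket is the root of the topology tree. The lowest flagged ancestor lies in the same bucket, since sites are flagged. Unless the node itself is flagged, climb the topology tree. Whenever the current cluster hangs from its sibling, consult the sibling's entry for that hole, and stop at the first flagged node found.

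A piece that escapes a cluster also escapes the child containing its anchor. So by Lemma 3.1, a cluster's data can be computed from that of its children in $O(\beta)$ time. After a change, we recompute the $O(\log L)$ affected clusters bottom-up. ∎

**Levels.** Above the buckets we keep nested partitions of $T$ into clusters, at levels $0,\dots,L$. Level $0$ consists of the buckets, and level $L$ is $T$ itself. The *weight* of a cluster is its number of buckets. At level $h$ we maintain two invariants.

1. Every cluster has at most two holes and weight at most $16^h$. During a split (Section 3.3), the weight may reach $16^h+2$.
2. Unless it is alone on its level, every cluster has exactly two holes or weight at least $16^h/4$.

A piece that escapes its bucket is *listed* at the lowest cluster on these levels that contains its anchor and that it does not escape. The piece points to its place in that list.

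Each bucket has a *table*: a balanced binary tree with one entry for each level $h\ge1$. The entry points to the level-$h$ cluster containing the bucket. It may instead point to a *retired* cluster, which points to the two or three current clusters it was split into. Either way, the entry gives the current cluster in $O(1)$ time. Each cluster keeps a list of the entries that point to it.

**Lemma 3.3.** *Every cluster on levels $1,\dots,L$ has $O(1)$ children and $O(\beta)$ listed pieces. A piece can be listed in $O(\log L)$ time.*

*Proof.* By the invariants, $O(1)$ children have fewer than two holes. The children form a binary tree with at most two outgoing holes. So those with two holes outnumber those with none by at most one, and there are $O(1)$ children in all. A listed piece escapes one of them, and Lemma 3.1 applies.

A piece escapes an initial segment of the nested clusters containing its anchor. Binary search in the table finds where this segment ends. ∎

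The levels and the topology trees together form one hierarchy of height $O(L)$. Under (∗), the structure has size $O(\beta N)$.

### 3.2 Handling queries

For a point $q$, do a path search for the lowest node containing $q$. Test $q$ against the regions of the following pieces:

- on levels $L,\dots,1$, those listed at the visited clusters;
- inside the bucket, those that escape a child of a visited cluster;
- those anchored at the final node.

**Lemma 3.4.** *This takes $O(\beta L)$ time and finds every region containing $q$.*

*Proof.* We test $O(\beta)$ pieces at each of $O(L)$ clusters. If $q\in R$, then $q\in R\cap v$ for some piece $(R,v)$. Let $Z$ be the lowest cluster containing $v$ that this piece does not escape. Then $q$ lies in the area of $Z$, so the search visits $Z$.

If $Z$ is above the buckets, the piece is listed at $Z$. Otherwise, either $Z$ is the single node $v$, or the piece escapes a child of $Z$. In each case it is tested. ∎

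### 3.3 Handling updates

**Locating the new position.** A *finger at $(x,t)$* is a pointer to the bucket containing $\mathrm{node}(x,t)$. The site of that bucket is the lowest site that contains $x$ and has scale greater than $t$.

Descending the levels gives a finger in $O(L)$ time. A node of scale $t$ containing $x$ gives one in $O(\log L)$ time, by (1). From a finger, a path search finds $\mathrm{node}(x,t)$ in $O(\log L)$ time.

**Lemma 3.5.** *Let $\tau=\max(t,t',\|x-x'\|)$. A finger at $(x,t)$ can be turned into a finger at $(x',t')$ by $O(1+\log(\tau/\min(t,t')))$ moves between adjacent buckets and one lookup that takes $O(\log L)$ time.*

*Proof.* There are three stages.

1. Climb through the buckets while the site has scale at most $\tau$. By (1), this takes $O(1+\log(\tau/t))$ moves.
2. This is the lookup. Find $u=\mathrm{node}(x,\tau)$, its lowest flagged ancestor $f$, and a site $s$ that flags $f$. Then $\tau<\sigma(f)\le\sigma(s)$. The node $f$ contains $x$, has diameter at most $2\sigma(s)$, and comes within $\sigma(s)$ of $s$. So $x'$ is within $4\sigma(s)$ of $s$. Go to the bucket of a halo tile $f'$ of $s$ that contains $x'$.
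3. Climb while the site has scale at most $t'$. Then descend while some hole contains $x'$ and has scale greater than $t'$.

The result is a finger at $(x',t')$. Since $\sigma(f')>t'/32$, stage 3 climbs $O(1)$ times.

Now let $z$ be a site entered while descending. It lies below $f'$, so $\sigma(z)\le\sigma(s)\le32\sigma(f)$. Suppose that $\sigma(z)>32\tau$. As $x'\in z$, the point $x$ is within $\sigma(z)$ of $z$. It therefore lies in a tile flagged by $z$, and this tile has scale greater than $\tau$. The tile is a flagged ancestor of $u$, hence an ancestor of $f$, and so $\sigma(f)\le\sigma(z)$.

Thus $\sigma(z)$ lies in $(t',32\tau]$ or in $[\sigma(f),32\sigma(f)]$. The second case cannot occur if $f$ is the root. By (1), there are $O(1+\log(\tau/t'))$ such sites. ∎

**Updating the pieces.** Given a finger at $(x_R,t_R)$, we store $R$ as follows. Cover its bounding rectangle by Lemma 2.6(b), locating each of the $O(1)$ points with Lemma 3.5. Add the pieces to their buckets, and list those that escape. This takes $O(\beta\log L)$ time. To remove $R$, we unlist and delete its pieces and remove their pins, within the same bound.

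A global update therefore takes $O(L+\beta\log L)$ time. For a local update from $R$ to $R'$, an anchor of $R$ supplies a finger, and Lemma 3.5 moves it to $(x_{R'},t_{R'})$ with $\tau/\min(t,t')=O(\rho)$. We then store $R'$ and remove $R$. The total is $O(\beta\log L+\log\rho)$. Each of these operations adds $O(1)$ nodes to $T$.

**Splitting a bucket.** The remaining work is done in *steps*. A step takes $O(\beta\log L)$ time and is not interrupted. Queries and updates may occur between steps.

**Lemma 3.6.** *A largest bucket, with $m\ge2$ nodes, can be split in $O(L)$ steps into two or three buckets with at most $8m/9$ of these nodes each. The buckets are formed in the first step, and $T$ gains $O(1)$ nodes. The structure is valid after every step.*

*Proof.* *The cut.* Descend the topology tree, always to the larger child, until a cluster has at most $2m/3$ nodes. It has more than $m/3$ nodes, and at most three edges of the bucket leave it. One of these edges has at least $m/9$ nodes on each side. We find it by cutting and relinking each in turn.

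To make its lower end $s$ a site, first pin $s$ and build its halo, using Lemmas 2.6(b) and 3.5 starting from $s$. Then cut the edge and set the flags. If the upper part has three holes, find the node given by Lemma 2.2 with a path search, and make it a site in the same way.

The resulting buckets stay in the same level-1 cluster and for now share the old table. Relist the $O(\beta)$ pieces that escape them. All of this is one step.

*The tables.* In $O(L)$ steps, give each additional bucket its own table by following parent pointers through the levels.

*The levels.* For $h=1,\dots,L$, spend one step on the level-$h$ cluster $X$ containing these buckets. Put $W=16^h$ and update the recorded weight of $X$. If $X$ came from a retired cluster, redirect 32 of the entries still pointing to that cluster, or all of them if fewer remain.

If the weight of $X$ now exceeds $W$, split $X$. Its children form a binary tree, and each weighs at most $W/16$. Cut above a lowest child whose subtree in $X$ weighs at least $W/4$. That subtree weighs less than $9W/16$, and $X$ weighs at most $W+2\le9W/8$. So both parts have weight in $[W/4,7W/8]$. If the upper part has three holes, apply Lemma 2.2. Both invariants now hold at level $h$, and by (∗) level $L$ is never split.

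Retire $X$ and relist its $O(\beta)$ pieces. No other piece needs to move, since a piece that escaped $X$ also escapes the part containing its anchor.

It remains to check that the parts of $X$ stay current as long as any entry points to $X$. At most $W+2\le2W$ entries do so, and none are added after retirement. A part starts with weight at most $7W/8$ and gains at most two per bucket split. It is therefore visited more than $W/16$ times before it is split, and these visits redirect all the entries. ∎

**Rebuilding.** Sites are never removed and $n$ changes, so we rebuild in *epochs*. Every update ends by running one step of the following background process.

An epoch begins with all $n$ regions in one structure, the *old* one. Put $N=n+c$ for a large constant $c$. In $O(L)$ steps the process sets up an empty *new* structure with parameter $N$. It then runs *rounds*. A round applies Lemma 3.6 once to each structure, unless all its buckets are single nodes. It then migrates $L$ regions from old to new, or as many as remain. When a round ends with the old structure empty, that structure is discarded and the next epoch begins.

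Queries search both structures, and a local update acts on the one holding the region. Insertions go to the newest structure that has been set up. Once the new structure is set up, each global update also transfers eight regions to it directly, by deletion and insertion.

To migrate $R$, the process needs a finger at $(x_R,t_R)$ in the new structure. It descends the levels toward the position $R$ had when the migration began. Meanwhile $R$ stays in the old structure and may be updated. Its later positions are queued, and the process follows them one by one using Lemma 3.5.

This pursuit may be interrupted anywhere outside a lookup, because only the process itself changes sites, halos and levels. When it reaches the current position, it immediately stores $R$ in the new structure and removes it from the old one. If $R$ leaves the old structure earlier, the migration is dropped.

Count a move between levels or buckets as one unit of work and a lookup as $\lceil\log L\rceil$ units, so that a unit takes constant time. A $\rho$-similar update of $R$ adds $O(\log L+\log\rho)$ units to the pursuit. In addition to its ordinary step, that update advances the pursuit by at least as many units as it adds. The outstanding work thus starts at $O(L)$, never grows from one update to the next, and falls with every ordinary step. A migration therefore takes $O(L)$ steps, and a round spans $O(L^2)$ updates. These counts do not depend on the bucket sizes.

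**Lemma 3.7.** *At all times, each structure has parameter $\Theta(n+1)$ and satisfies (∗).*

*Proof.* After the set-up, the old structure holds at most $N+O(L)\le2N$ regions and gains no more. It is empty after $\lceil N/4\rceil$ further global updates, and the epoch then ends within $O(L^2)$ updates. For large $c$, an epoch therefore has at most $N/2$ global updates, and $n+c$ stays in $[N/2,3N/2]$.

A structure lives for two epochs, each with $O(N/L)$ rounds. Each round adds at most two buckets. So the structure has $O(N/L)$ buckets, which is at most $16^L$ for large $c$.

Between consecutive splits, updates, migrations and halos add $p=O(L^2)$ nodes to it. We count the halo nodes of a split with the following phase. By Lemma 2.4, every bucket has $O(p\log N)=O(L^3)$ nodes. ∎

Retired clusters number $O(L)$ per split, hence $O(N)$ in total, and the queue has length $O(L)$. Background work adds $O(\beta\log L+\log\rho)$ time to a local update and $O(L+\beta\log L)$ time to a global one. Together with Lemma 3.4 and the update bounds above, this proves the theorem.

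**Theorem 3.8.** *Let $n$ disjoint convex $\beta$-thick regions of constant complexity be given in the plane. On a real-valued pointer machine without floor, they can be maintained in $O(\beta n)$ space so that point location, insertion and deletion take $O(\beta\log n)$ time, and a $\rho$-similar update takes $O(\beta\log\log n+\log\rho)$ time. All bounds are worst-case.*

### 3.4 Overlapping regions

If every point lies in at most $k$ regions, the copies in the proof of Lemma 2.1 overlap at most $k$ deep, and its bound becomes $O(k\beta)$. Nothing else in the proof used disjointness.

**Corollary 3.9.** *If at most $k$ regions share any point, Theorem 3.8 holds with $k\beta$ in place of $\beta$, and a query reports all regions containing the point.*

Overlap was left open in [15]. Khramtcova and Löffler [13] obtained $O(\log n/\log\log n)$ local updates for intervals with constant overlap, and van der Hoog and Löffler [12] considered approximate queries in higher dimensions.

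## 4 Discussion

The planar theorem rests on three facts: few large regions meet a small hole, enclosure is monotone along a hierarchy, and one halo lookup crosses any boundary. The proof applies to any class of constant-complexity regions that satisfies Lemma 2.1, convex or not.

We spend $\log\log n$ time both inside the buckets and in the binary search over the levels. We therefore do not recover the separate constant-time bound for intervals in [15]. Whether constant-time local updates are possible in the plane is not settled here.

## Appendix A: Model of Computation

Memory consists of records with $O(1)$ pointers and reals each, and space counts the reachable records. Reals can be added, subtracted, halved and compared in constant time. They also serve as counters, but never as addresses. Infinity is a special symbol.

Constant complexity means that in constant time we can compute a region's bounding rectangle and test whether the region contains a point or meets a rectangle.

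The only logarithms the algorithm needs are $L$, $\lceil\log L\rceil$ and the work allowance for a pursuit. Each is found by repeated doubling, in time proportional to its value. No bounding box for the input and no bound on its spread are assumed.
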